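\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\bu{{\bf u}}
\def\bx{{\bf x}}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\begin{document}

\title{Expanding polynomials: An Elekes-R\'onyai theorem with exponent $7/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the following dichotomy for real polynomials $f$ in $d\ge 3$ variables.\\
(i) Either, for all $\eps>0$ and all $n$-element sets $A_1,\ldots,A_d\subset\R$,
$$
|f(A_1\times\cdots\times A_d)|=\Omega(n^{7/4-\eps}),
$$
(ii) or $f$ is a function of just two additive or multiplicative forms.\\
The previously known classification, due to Raz and Shem Tov, gives the exponent $3/2$ unless $f$ is a function of one such form. As part of the proof we obtain an optimal Elekes-R\'onyai theorem for polynomial maps: a map of rank $m$ takes $\Omega(n^{m+1/2})$ values on every grid, unless it is a function of $m$ such forms.
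\end{abstract}

\section{Introduction}

Let $f$ be a real polynomial that depends on each of its $d$ variables, and let $A_1,\ldots,A_d$ be sets of $n$ real numbers. The image of the grid $A_1\times\cdots\times A_d$ can have size $O(n)$ when $f$ is one of
\begin{equation}\label{oneform}
h(p_1(x_1)+\cdots+p_d(x_d)),\qquad h(p_1(x_1)\cdots p_d(x_d)),
\end{equation}
with $h,p_1,\ldots,p_d$ univariate polynomials. For $d=2$, Elekes and R\'onyai~\cite{ER} proved that all other polynomials have superlinear images. Raz, Sharir, and Solymosi~\cite{RSS} obtained the bound $\Omega(n^{4/3})$, and Solymosi and Zahl~\cite{SoZ} raised it to $\Omega(n^{3/2})$. The bound $\Omega(n^{3/2})$ was proved for $d=3$ by Raz, Sharir, and De Zeeuw~\cite{RSdZ}, and for all $d\ge3$ by Raz and Shem Tov~\cite{RST}.

Larger exponents were known under additional hypotheses. Write $f$ as a polynomial in $x_i$, and define the {\it rank} of $x_i$ to be the number of algebraically independent coefficients. Jahn and Raz~\cite{JR} proved the bound $\Omega(n^{(5r-4)/(2r)-\eps})$ when some variable has rank $r\ge 2$. This exceeds $3/2$ only for $r\ge3$, so it gives no improvement for trivariate polynomials, nor for quadratic or multilinear polynomials in any number of variables. For particular expressions of rank two, such as $A(A+A)$ and $AA+A$, small gains over $3/2$ were obtained by sum-product methods; see for example \cite{MRS,RRSS}.

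We prove a classification of all real polynomials at the exponent $7/4$. The only exceptions are bivariate functions in disguise, just as the polynomials \eqref{oneform} are univariate functions in disguise.

\begin{thm}\label{main}
Let $d\ge 3$, and let $f\in\R[x_1,\ldots,x_d]$ depend on each of its variables. Then at least one of the following is true.\\
(i) For every $\eps>0$ and all sets $A_1,\ldots,A_d\subset\R$ of size $n$,
$$
|f(A_1\times\cdots\times A_d)|=\Omega(n^{7/4-\eps}),
$$
where the implied constant depends only on $d$, $\deg f$, and $\eps$.\\
(ii) $f$ can be written as
\begin{align*}
f&=g\Big(\sum_{i=1}^d a_ip_i(x_i),\ \sum_{i=1}^d b_ip_i(x_i)\Big),\quad\text{or}\\
f&=g\Big(\prod_{i=1}^d p_i(x_i)^{k_i},\ \prod_{i=1}^d p_i(x_i)^{l_i}\Big),\quad\text{or}\\
f&=g\Big(\sum_{i\in S} a_ip_i(x_i),\ \prod_{i\notin S} p_i(x_i)^{k_i}\Big),
\end{align*}
where $g$ is a real bivariate rational function, the $p_i$ are non-constant real polynomials, $a_i,b_i\in\R$, $k_i,l_i\in\Z$, and $S\subset\{1,\ldots,d\}$.
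\end{thm}

For $d=3$, alternative (ii) is equivalent to the existence of univariate rational functions $r_1,r_2,r_3$, not all zero, with
\begin{equation}\label{sym}
r_1(x)f_x+r_2(y)f_y+r_3(z)f_z=0.
\end{equation}
(Variables written as subscripts denote partial derivatives.) This is easy to test by taking mixed second derivatives of \eqref{sym}. For example, each of
$$
xy+yz+zx,\qquad xyz+x+y+z,\qquad x^2+y^2+z^2-xyz
$$
takes $\Omega(n^{7/4-\eps})$ values on every $n\times n\times n$ grid.

Our second result concerns polynomial maps $F:\R^d\to\R^k$. The {\it rank} of such a map is the generic rank of its Jacobian. Call $F$ {\it $m$-special} if there are a set $S\subset\{1,\ldots,d\}$ and non-constant real polynomials $p_1,\ldots,p_d$ such that $F$ is a rational function of at most $m$ expressions, each of the type $\sum_{i\in S}a_ip_i(x_i)$ or $\prod_{i\notin S}p_i(x_i)^{k_i}$. Thus alternative (ii) above says that $f$ is $2$-special.

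\begin{thm}\label{maps}
Let $F:\R^d\to\R^k$ be a polynomial map of rank $m$ that depends on each of its variables. Then either $F$ is $m$-special, or, for all sets $A_1,\ldots,A_d\subset\R$ of size $n$,
$$
|F(A_1\times\cdots\times A_d)|=\Omega(n^{m+1/2}),
$$
where the implied constant depends only on $d$, $k$, and $\deg F$. For every $m\ge2$ the exponent is best possible.
\end{thm}

\noindent{\it Remark.} The case $m=1$ of Theorem~\ref{maps} is the real case of the results of \cite{RST,SoZ}. For general $m$, a bound with an unspecified power gain follows from the work of Bays and Breuillard~\cite{BB}, which treats arbitrary complex varieties. Theorem~\ref{maps} determines the gain exactly for real polynomial maps.

\paragraph{Sketch of Proof.}
Consider first a trivariate $f$, and let $Z=f(A\times B\times C)$. For two points $p,p'\in B\times C$ we eliminate $x$ and study the plane curve
$$
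x\mapsto (f(x,p),f(x,p')).
$$
It has $\Omega(n)$ points in $Z\times Z$. If $p$ and $p'$ are neighbors in the grid, then the two coordinates are typically only $O(|Z|/n)$ places apart in $Z$, so only $O(|Z|^2/n)$ points of $Z\times Z$ are relevant. If neighboring pairs give $\Omega(n^2)$ distinct curves, then the incidence theorem of Sharir and Zahl~\cite{ShZ} shows that there must be about $n^3$ relevant points. This gives $|Z|\ge n^{7/4-\eps}$. The use of neighboring elements goes back to Solymosi~\cite{Sol}. It was brought to the Elekes-R\'onyai problem by Solymosi and Zahl~\cite{SoZ}, whose curves lie in the plane of two inputs.

Most of the work lies in showing that the curves are distinct unless \eqref{sym} holds. We have no control over the gaps between neighbors, so we use two different kinds of neighboring pairs, and all six orderings of the variables. Each failure gives an identity (Lemma~\ref{curves}), and together the identities force \eqref{sym} (Lemma~\ref{identities}).

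For $d\ge4$, we apply Theorem~\ref{maps} to the coefficients of $f$ with respect to a variable of rank two. If they take $\Omega(n^{5/2})$ values, an incidence bound again gives the exponent $7/4$. Otherwise we obtain differential equations in the other $d-1$ variables, which are merged in Lemma~\ref{3tod}. This passage from three to $d$ variables is modeled on \cite{RST}. Finally, Lemma~\ref{forms} solves the differential equations. The corresponding step in \cite{RST} extends a complex-analytic argument of Tao~\cite{Tao}; we use linear algebra instead.

\vspace{.3cm}
\noindent{\it Remark.} We do not know whether $7/4$ is optimal in Theorem~\ref{main}. Quadratic polynomials show that it cannot be replaced by a number larger than $2$, for any $d$. (For $d=2$, Pohoata~\cite{Poh} recently showed that polynomials outside \eqref{oneform} can have exponent strictly less than $2$.) The theorem says nothing new about $2$-special polynomials such as $xy+z$, and the proof uses the order of $\R$.

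\section{Proof of main results}

Implied constants may depend on $\eps$, on the numbers of variables and components, and on the degrees. We always assume that $n$ is large. Standard facts about grids and semialgebraic sets are collected in the Appendix.

\subsection{Five main lemmas}

We say that a polynomial map $F$ on $\R^d$ {\it satisfies $(D_m)$} if there are nonzero univariate real rational functions $r_1,\ldots,r_d$ such that
$$
\dim_\R {\rm span}_\R\{r_1(x_1)\partial_1F,\ldots,r_d(x_d)\partial_dF\}\le m.
$$
An $m$-special map satisfies $(D_m)$, with $r_i=1/p_i'$ for $i\in S$ and $r_i=p_i/p_i'$ for $i\notin S$. For a trivariate polynomial, $(D_2)$ is the same as \eqref{sym}.

The first two lemmas treat three variables. They are proved in Sections~\ref{sec:curves} and~\ref{sec:identities}.

\begin{lem}\label{curves}
Let $f\in\R[x,y,z]$ depend on each variable, and put $\alpha=f_y/f_x$ and $\beta=f_z/f_x$. Then either $f$ satisfies Theorem~\ref{main}(i), or both of the following hold.\\
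(a) The functions $\alpha(x,y,z)$, $\beta(x,y,z)$, $\alpha(x,y',z')$, $\beta(x,y',z')$ are linearly dependent over $\R(y,z,y',z')$.\\
(b) There are $\lambda,\lambda^*\in\R(y,y')$ and $\mu\in\R(y,y',z)$, not all zero, with
\begin{equation}\label{b}
\lambda\,\alpha(x,y,z)+\mu\,\beta(x,y,z)=\lambda^*\alpha(x,y',z)+\mu\,\beta(x,y',z).
\end{equation}
\end{lem}

\begin{lem}\label{identities}
Let $f\in\R[x,y,z]$ depend on each variable. If (a) and (b) hold for all six orderings of the variables, then $f$ satisfies \eqref{sym}.
\end{lem}

The third lemma, proved in Section~\ref{sec:gap}, is the combinatorial part of Theorem~\ref{maps}.

\begin{lem}\label{gap}
A polynomial map $F$ of rank $m$ either satisfies $(D_m)$, or takes $\Omega(n^{m+1/2})$ values on every product of $n$-element subsets of $\R$.
\end{lem}

The fourth lemma, proved in Section~\ref{sec:3tod}, connects three variables with $d$ variables. Note that the rank of the variable $x_i$ equals the dimension of the span of $\{\partial_jf\}_{j\ne i}$ over the field $\R(x_j: j\neq i)$. In particular, $x_i$ has rank one exactly when all the ratios $\partial_jf/\partial_kf$ with $j,k\ne i$ are independent of $x_i$.

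\begin{lem}\label{3tod}
Let $d\ge4$, and suppose that every variable of $f\in\R[x_1,\ldots,x_d]$ has rank one or two. Suppose that, for each $x_i$ of rank two, there are nonzero rational functions $r_j(x_j)$, $j\ne i$, such that the functions $r_j\partial_jf$, $j\neq i$, span a two-dimensional real vector space. Then one of the following holds.\\
(a) $f$ satisfies $(D_2)$.\\
(b) There are $d-3$ variables such that every substitution of values for them, outside a hypersurface of constant degree, gives a polynomial that depends on the three remaining variables and does not satisfy \eqref{sym}.
\end{lem}

The last lemma is proved in Section~\ref{sec:forms}.

\begin{lem}\label{forms}
A polynomial map that depends on each of its variables and satisfies $(D_m)$ is $m$-special.
\end{lem}

\subsection{Review of results from \cite{ShZ} and \cite{SoZ}}

An {\it $s$-dimensional family} of plane curves of degree at most $D$ is an $s$-dimensional variety in the projective space of real bivariate polynomials of degree at most $D$.

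\begin{thm}[{\bf Sharir, Zahl}~{\cite[Theorem 1.3]{ShZ}}]\label{shz}
Consider $N$ points in $\R^2$ and $L$ algebraic curves from an $s$-dimensional family, no two of which share a component. For every $\eps>0$, the number of incidences is
$$
O\Big(N^{\frac{2s}{5s-4}}L^{\frac{5s-6}{5s-4}+\eps}+N^{2/3}L^{2/3}+N+L\Big).
$$
The constant depends on $\eps$, $s$, the degree of the curves, and the complexity of the family.
\end{thm}

For $s\ge3$ and $\eps=0$, the first term is a weighted geometric mean of $(NL)^{2/3}$ and $L^{3/2}$, with weights $\frac{3s}{5s-4}$ and $\frac{2s-4}{5s-4}$. Hence, for arbitrary curves of constant degree with no common components, and every $\eps>0$, the number of incidences is
\begin{equation}\label{inc}
O\big((NL)^{2/3}+N+L^{3/2+\eps}\big).
\end{equation}

\begin{thm}[{\bf Solymosi, Zahl}~\cite{SoZ}]\label{soz}
If a bivariate polynomial $g$ is not of one of the forms \eqref{oneform}, with complex $h,p_1,p_2$, then $|g(A\times B)|=\Omega(n^{3/2})$ for all $A,B\subset\R$ of size $n$. The constant depends on $\deg g$.
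\end{thm}

\subsection{Proof of Theorem~\ref{maps}}

The dichotomy follows from Lemmas~\ref{gap} and~\ref{forms}. For optimality, let $m\ge2$ and
$$
F(x_1,\ldots,x_{m+1})=(x_1,\ldots,x_{m-1},\,x_1x_m+x_{m+1}).
$$
The kernel of its Jacobian is spanned by $\partial_m-x_1\partial_{m+1}$, which is not proportional to a vector field of the type $\sum r_i(x_i)\partial_i$. So $F$ has rank $m$ and is not $m$-special. Let $A_1$ consist of $n$ fractions with numerator and denominator $O(\sqrt n)$, and let all other sets be $\{1,\ldots,n\}$. For each $x_1$ the last coordinate takes $O(n^{3/2})$ values, so $F$ takes $O(n^{m+1/2})$ values. \hfill$\qed$

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{forms}, it is enough to show that $f$ satisfies either (i) or $(D_2)$. For $d=3$ this follows from Lemmas~\ref{curves} and~\ref{identities}.

Let $d\ge4$ and $Z=f(A_1\times\cdots\times A_d)$. Fix a variable $x=x_i$, write $\bu$ for the others, and let $c(\bu)$ be the vector of coefficients of $f$ as a polynomial in $x$. Distinct values of $c$ on the grid give distinct irreducible curves $w=f(x,\bu)$ in the $xw$-plane. Each of them contains $n$ of the $N=n|Z|$ points of $A_i\times Z$.

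Suppose that $x$ has rank at least three. Fix all but three coordinates of $\bu$ at values from the grid, in such a way that the restricted map $c$ has rank three. By Lemmas~\ref{schwartz} and~\ref{fibers} this is possible, and it gives $L=\Theta(n^3)$ curves from a three-dimensional family. Theorem~\ref{shz} yields
$$
nL=O\big(N^{6/11}L^{9/11+\eps}+(NL)^{2/3}+N+L\big).
$$
Hence $|Z|=\Omega(n^{11/6-O(\eps)})$, and (i) holds. (This case is due to Jahn and Raz~\cite{JR}.)

Suppose that $x$ has rank two and that $c$ does not satisfy $(D_2)$. By Lemma~\ref{gap} we can take $L=\Theta(n^{5/2})$ curves, and they belong to a two-dimensional family. Theorem~\ref{shz} yields $nL=O(N^{2/3}L^{2/3+\eps}+N+L)$. Hence $|Z|=\Omega(n^{7/4-O(\eps)})$, and again (i) holds.

If neither case occurs for any variable, then the hypotheses of Lemma~\ref{3tod} hold. In its alternative (a) we are done. In alternative (b) we choose the substituted values from the grid, by Lemma~\ref{schwartz}, and apply the trivariate case. \hfill$\qed$

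\section{Proof of Lemma~\ref{curves}}\label{sec:curves}

\subsection{Maps with one-dimensional fibers}

The following lemma is used both here and in Section~\ref{sec:gap}. For $\bx\in\R^d$, let $\pi(\bx)=(x_1,x_2)$, and let $\hat\bx$ be $\bx$ with its third coordinate deleted.

\begin{lem}\label{leaves}
Let $\Phi$ be a real rational map of constant degree and rank $d-1$ on $\R^d$, $d\ge3$. Let $\sum a_i\partial_i$ span the kernel of its Jacobian. Suppose that $a_1\ne0$ and that $a_2/a_1$ depends on $x_3$. Then there are a nonzero polynomial $Q$ of constant degree and a partition of $U=\{Q\neq0\}$ into arcs, called {\em leaves}, with the following properties.\\
(1) Each fiber of $\Phi$ in $U$ consists of $O(1)$ leaves. Both $x_1$ and $x_2$ are strictly monotone along each leaf.\\
(2) For each $v\in\R^{d-1}$ there is a set $E(v)$ of $O(1)$ points of $\R^2$ such that, for every $q\in\R^2\setminus E(v)$, only $O(1)$ points $\bx\in U$ with $\hat\bx=v$ lie on a leaf that meets $\pi^{-1}(q)$.
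\end{lem}

\begin{proof}
Take the $a_i$ to be polynomials. Choose $Q$ so that on $U$ the map $\Phi$ is defined and has rank $d-1$, and $a_1$, $a_2$, $\partial_3(a_2/a_1)$ do not vanish. The leaves are the connected components of the fibers of $\Phi$ in $U$. They are analytic curves tangent to $\sum a_i\partial_i$. This and Lemma~\ref{fibers} give (1). Moreover, the projection of a leaf under $\pi$ is the graph of an analytic function on an open interval, with slope $a_2/a_1$.

Fix $v$. Let $\Sigma$ be the set of pairs $(x_3,q)$ such that the point $\bx$ with $\hat\bx=v$ and third coordinate $x_3$ lies in $U$, and its leaf meets $\pi^{-1}(q)$. This set is semialgebraic of constant complexity. Let $E(v)$ be the set of those $q$ that are paired with infinitely many $x_3$. By uniform finiteness, it is enough to show that $E(v)$ is finite.

If not, $E(v)$ contains an arc $\sigma$. Then $\Sigma\cap(\R\times\sigma)$ is two-dimensional, so it contains $J\times\sigma'$ for an open interval $J$ and a subarc $\sigma'$. The projected leaves corresponding to $x_3\in J$ all contain $\sigma'$, and they all pass through $(x_1,x_2)$. By analytic continuation they have the same slope at this point. This contradicts $\partial_3(a_2/a_1)\ne0$.
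\end{proof}

\subsection{Curves in the plane of values}

Write $p=(y,z)$ and $p'=(y',z')$. Let $k$ be the degree of $f$ in $x$, and let $\ell(p)$ be its leading coefficient. Put
$$
R(w,w')=\prod_{x:\,f(x,p)=w}\big(w'-f(x,p')\big),
$$
where the product is over the $k$ roots, with multiplicity. This is a polynomial in $w,w'$ whose coefficients lie in $\R[p,p',1/\ell(p)]$. Let $\Phi(p,p')$ be the vector of these coefficients, and let
$$
\Phi_0(y,y',z)=\Phi((y,z),(y',z)).
$$
When $\ell(p)\ne0$, the complex zero set of $R$ is the irreducible curve
$$
\gamma_{p,p'}=\{(f(x,p),f(x,p'))\mid x\in\C\}.
$$
Since $R$ is monic of degree $k$ in $w'$, and is a power of the equation of $\gamma_{p,p'}$, it is determined by this curve. Thus distinct values of $\Phi$ give distinct irreducible curves.

Let $A,B,C\subset\R$ have size $n$, with $B=\{y_1<\cdots<y_n\}$ and $C=\{z_1<\cdots<z_n\}$. Put $Z=f(A\times B\times C)$. Given a constant $\kappa$, a {\it close family} is a set of pairs $(p,p')$ with pairwise distinct first entries, in which
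$$
p=(y_i,z_j),\qquad p'=(y_{i+s},z_{j+t}),\qquad 0\le s,t\le\kappa,\qquad \ell(p)\neq0.
$$
The offsets $s,t$ may vary from pair to pair.

\begin{clm}\label{close}
If $\Phi$ takes $\Omega(n^2)$ values on a close family, then $|Z|=\Omega(n^{7/4-\eps})$.
\end{clm}

\begin{proof}
For $w\in Z$, let $\ind w$ be its position in the increasing order of $Z$. Fix $x\in A$ and a row or column of $B\times C$. Along it, $f(x,\cdot)$ is a univariate polynomial, so it passes the midpoint of each gap of $Z$ at most $\deg f$ times. Hence the sum of $|\ind f(x,q)-\ind f(x,q')|$ over all edges $qq'$ of the grid $B\times C$ is $O(n|Z|)$. Each pair in the family is joined by a path of at most $2\kappa$ edges, and each edge is used $O(1)$ times. Therefore
\begin{equation}\label{variation}
\sum_{(p,p')}\sum_{x\in A}|\ind f(x,p)-\ind f(x,p')|=O(n^2|Z|).
\end{equation}

We may assume $\eps<1$. Keep $L=\lfloor n^{2-\eps}\rfloor$ pairs that give distinct curves. By \eqref{variation}, at least half of the $nL$ corresponding terms are at most some $\Delta=O(n|Z|/L)$. Since $|Z|=\Omega(n)$, we may take $\Delta\ge1$. The set
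$$
\{(w,w')\in Z\times Z\mid |\ind w-\ind w'|\le\Delta\}
$$
has $N=O(n|Z|^2/L)$ points. The map $x\mapsto f(x,p)$ is at most $k$-to-one, so these points have $\Omega(nL)$ incidences with our curves. By \eqref{inc},
$$
nL=O\big((NL)^{2/3}+N+L^{3/2+\eps/8}\big).
$$
The last term is negligible, since $L^{1/2+\eps/8}\le n^{1-\eps/4}$. As $L\ge n$, we get $N=\Omega(L^{1/2}n^{3/2})$. Hence $|Z|^2=\Omega(L^{3/2}n^{1/2})=\Omega(n^{7/2-3\eps/2})$.
\end{proof}

\begin{clm}\label{kernel}
Let $V=\eta\partial_y+\zeta\partial_z+\eta^*\partial_{y'}+\zeta^*\partial_{z'}$ have coefficients in $\R(p,p')$, and suppose that $V\Phi=0$. Then
$$
\eta\,\alpha(x,p)+\zeta\,\beta(x,p)=\eta^*\alpha(x,p')+\zeta^*\beta(x,p').
$$
Likewise, if $\lambda\partial_y+\lambda^*\partial_{y'}+\mu\partial_z$ has coefficients in $\R(y,y',z)$ and annihilates $\Phi_0$, then the identity \eqref{b} holds.
\end{clm}

\begin{proof}
Set $Vw=0$, and extend the derivation $V$ to the algebraic closure of $\R(p,p',w)$. Let $x$ be a root of $f(x,p)=w$ in that field. Then $f(x,p')$ is a root of $R(w,\cdot)$. Since $V$ annihilates the coefficients of this polynomial, it annihilates its roots. So $V$ annihilates both $f(x,p)$ and $f(x,p')$. By the chain rule, both sides of the asserted identity equal $-Vx$. As $x$ is transcendental over $\R(p,p')$, this is an identity of rational functions. The proof for $\Phi_0$ is the same.
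\end{proof}

\subsection{Proof of Lemma~\ref{curves}}

We show that if (a) or (b) fails, then every grid has a close family to which Claim~\ref{close} applies.

Suppose that (a) fails. By Claim~\ref{kernel}, $\Phi$ has rank four. So there is a nonzero polynomial $Q(p,p')$ of constant degree, divisible by $\ell(p)$, such that $\Phi$ is $O(1)$-to-one on $\{Q\ne0\}$. Put $\kappa=\deg Q$. For all but $O(n)$ points $p=(y_i,z_j)$, we have $i,j\le n-\kappa$ and $Q(p,\cdot)\not\equiv0$. For such a point, $Q(p,\cdot)$ cannot vanish at all the points $(y_{i+s},z_{j+t})$ with $0\le s,t\le\kappa$. Choosing $p'$ among them with $Q(p,p')\neq0$ gives the required family.

Suppose now that (b) fails. By Claim~\ref{kernel}, no nonzero vector $\lambda\partial_y+\lambda^*\partial_{y'}+\mu\partial_z$ in the kernel of the Jacobian of $\Phi_0$ has both $\lambda$ and $\lambda^*$ independent of $z$. A nonzero kernel vector with $\lambda\lambda^*=0$ could be rescaled to have this property, so there is no such vector. It follows that either $\Phi_0$ has rank three, or it has rank two and $\lambda^*/\lambda$ depends on $z$.

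In the first case, choose $Q(y,y',z)$ so that $\Phi_0$ is $O(1)$-to-one on $\{Q\ne0\}$. In the second case, take $Q$ from Lemma~\ref{leaves}, with $(x_1,x_2,x_3)=(y,y',z)$. As before, for all but $O(1)$ elements $y_i$ we can choose one element $y'=y_{i+s}$, with $0\le s\le\deg Q$, such that $Q(y_i,y',\cdot)\ell(y_i,\cdot)\not\equiv0$. Let $\mathcal E$ be the set of chosen pairs $(y_i,y')$, so that $|\mathcal E|\le n$. Then
$$
G=\{(e,z)\in\mathcal E\times C\mid Q\ell\ne0\}
$$
has $\Omega(n^2)$ elements, and it defines a close family. This settles the case of rank three.

In the case of rank two, we count the ordered pairs $(e,z),(\tilde e,\tilde z)\in G$ that lie on a common leaf. By Lemma~\ref{leaves}(1), $\tilde z$ is determined by $e,z,\tilde e$. There are $O(n)$ choices of $(e,\tilde e)$ with $\tilde e\in E(e)$, each with at most $n$ choices of $z$. There are at most $n^2$ other choices of $(e,\tilde e)$, each with $O(1)$ choices of $z$, by Lemma~\ref{leaves}(2). So the number of pairs is $O(n^2)$. By the Cauchy-Schwarz inequality, $G$ meets $\Omega(n^2)$ leaves. Hence $\Phi_0$ takes $\Omega(n^2)$ values on $G$. \hfill$\qed$

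\section{Proof of Lemma~\ref{identities}}\label{sec:identities}

\paragraph{Notation for the proof.}
For an ordering $(x,y,z)$ of the variables, put $K=\R(y,z)$ and $T=K\alpha+K\beta$. The dimension of $T$ over $K$ is the rank of $x$. Call $x$ {\it stable} if it has rank two and $T$ is closed under $\partial_y$ and $\partial_z$.

Write $[u,v]=uv_x-vu_x$. The vector fields $\partial_y-\alpha\partial_x$ and $\partial_z-\beta\partial_x$ annihilate $f$. So does their commutator, which is a multiple of $\partial_x$ and therefore vanishes. This says that
\begin{equation}\label{flat}
[\alpha,\beta]=\beta_y-\alpha_z.
\end{equation}

\subsection{Variables of rank two}

\begin{clm}\label{xi}
If $x$ has rank two, then there are $\eta,\zeta\in K$ and a nonzero $\xi\in\R(x)$ with
\begin{equation}\label{xieq}
\xi=\eta\alpha+\zeta\beta.
\end{equation}
\end{clm}

\begin{proof}
Let $\Omega$ be the nonempty Zariski open set of points $p\in\R^2$ such that $\ell(p)\ne0$ and $\alpha(\cdot,p),\beta(\cdot,p)$ span a two-dimensional real subspace $T_p\subset\R(x)$. By (a), the Wronskian in $x$ of the four functions listed there is zero. So any two of the planes $T_p$ intersect non-trivially. If all of them contain a common nonzero $\xi$, then the Wronskian of $\xi,\alpha,\beta$ is zero, and \eqref{xieq} follows.

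Assume that the planes have no common line. Two distinct ones meet in a line $l$ and span a three-dimensional space $\mathcal T$. Every plane of the family that does not contain $l$ meets these two in different lines, and so lies in $\mathcal T$. There is such a plane, and every plane containing $l$ meets it in a line other than $l$. So all the $T_p$ lie in $\mathcal T$.

The right-hand side of \eqref{flat}, evaluated at $p\in\Omega$, then lies in $\mathcal T$. Since the planes have no common line, the bivectors $\alpha(\cdot,p)\wedge\beta(\cdot,p)$ span $\Lambda^2\mathcal T$. Hence $\mathcal T$ is closed under $[\cdot,\cdot]$.

Define the degree of a rational function as the degree of its numerator minus that of its denominator. Every element of $T_p$, and hence of $\mathcal T$, has degree at most $1$. The nonzero elements of $\mathcal T$ have exactly three different degrees, say $1\ge e_1>e_2>e_3$. The bracket of elements of degrees $e_2$ and $e_3$ is nonzero and has degree $e_2+e_3-1<e_3$. This is a contradiction.
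\end{proof}

Equation \eqref{xieq} says that $\xi f_x=\eta f_y+\zeta f_z$. So \eqref{sym} holds if $\eta_z=\zeta_y=0$.

\begin{clm}\label{unstable}
If $x$ has rank two and is not stable, then $\eta_z=\zeta_y=0$.
\end{clm}

\begin{proof}
The hypotheses are symmetric in $y$ and $z$, so it is enough to prove $\zeta_y=0$.

Suppose first that $T$ is not closed under $\partial_y$. Put $K'=\R(y,y',z)$, $\alpha^*=\alpha(x,y',z)$, and $\beta^*=\beta(x,y',z)$. The plane $K'\alpha+K'\beta$ is closed under $\partial_{y'}$, and the plane $K'\alpha^*+K'\beta^*$ is not. So they are distinct, and their intersection is $K'\xi$. Both sides of \eqref{b} therefore equal $c\xi$ for some $c\in K'$. Since $\lambda,\lambda^*,\mu$ are not all zero, $c\ne0$. Comparing the coefficients of $\beta$ and $\beta^*$ gives $c\,\zeta(y,z)=\mu=c\,\zeta(y',z)$. Thus $\zeta_y=0$.

Suppose next that $T$ is closed under $\partial_y$, and hence not under $\partial_z$. We compute modulo $T$. Differentiating \eqref{xieq} gives $\eta\alpha_z+\zeta\beta_z\equiv0$, and \eqref{flat} gives $[\alpha,\beta]\equiv-\alpha_z$. So
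$$
[\xi,\alpha]=-\zeta[\alpha,\beta]\equiv\zeta\alpha_z,\qquad
[\xi,\beta]=\eta[\alpha,\beta]\equiv\zeta\beta_z.
$$
Therefore $[\xi,\tau]-\zeta\tau_z\in T$ for every $\tau\in T$. Differentiate this with respect to $y$, and subtract the same relation for $\tau_y\in T$. We get $\zeta_y\tau_z\in T$. Since $\tau_z\notin T$ for some $\tau\in T$, we conclude that $\zeta_y=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{identities}}

By Claim~\ref{unstable}, we may assume that every variable is stable or has rank one. By a {\it factor} of a rational function we mean an irreducible factor of its numerator or denominator, in lowest terms.

Suppose that $x$ is stable, and let $P$ be an irreducible polynomial that involves both $x$ and $y$. Nonzero elements of $K$ do not have $P$ as a factor, so the elements of $T$ have poles of bounded order along $P$. Applying $\partial_y$ raises the order of any such pole. Hence $\alpha$ has no pole along $P$. If $y$ is stable too, then the same is true of $1/\alpha$. Thus:
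\begin{equation}\label{nofactor}
\text{if $x$ and $y$ are stable, then no factor of $f_y/f_x$ involves both $x$ and $y$.}
\end{equation}

\paragraph{Case 1: Two variables, say $y$ and $z$, have rank one.}
Then $\beta_y=\alpha_z=0$, and \eqref{flat} shows that $\alpha/\beta$ is independent of $x$. By Lemma~\ref{ratios}, $\alpha$ is a function of $x$ times a function of $y$. This gives \eqref{sym}, with $r_3=0$.

\paragraph{Case 2: Exactly one variable, say $z$, has rank one.}
Then $\alpha$ is independent of $z$. By \eqref{nofactor} it is again a function of $x$ times a function of $y$.

\paragraph{Case 3: All variables are stable, and some ratio of first derivatives of $f$ has a factor $P$ that involves more than one variable.}
By \eqref{nofactor}, $P$ involves exactly two variables, say $y$ and $z$, and it is not a factor of $\alpha/\beta=f_y/f_z$. So it is a factor of both $\alpha$ and $\beta$, and the situation is symmetric in $y$ and $z$.

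By \eqref{nofactor}, we can write $\alpha=u(x,z)v(y,z)$ with $u,v$ rational, and $P$ is a factor of $v$. If $\mu=0$ in \eqref{b}, then $v(y,z)/v(y',z)=\lambda^*/\lambda$ is independent of $z$. This is impossible, because $P(y,z)$ is a factor of that ratio. So $\mu\ne0$, and \eqref{b} shows that $(\beta(x,y,z)-\beta(x,y',z))/u$ is independent of $x$. Differentiating with respect to $y$ gives $\beta_y\in K\alpha$. Also $\alpha_y\in K\alpha$. Now differentiating \eqref{xieq} with respect to $y$ gives $\zeta_y\beta\in K\alpha$, so $\zeta_y=0$. By symmetry $\eta_z=0$, and \eqref{sym} holds.

\paragraph{Case 4: All ratios of first derivatives of $f$ are products of univariate functions.}
Write $(f_x:f_y:f_z)=(u_1:u_2:u_3)$, with $u_i=u_{i1}(x)u_{i2}(y)u_{i3}(z)$, and divide all three by $u_{21}u_{32}u_{13}$. We obtain commuting derivations $D_1=s_1(x)\partial_x$, $D_2=s_2(y)\partial_y$, $D_3=s_3(z)\partial_z$ with
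$$
D_1f=b(y)M,\qquad D_2f=c(z)M,\qquad D_3f=a(x)M,
$$
where $s_1,s_2,s_3,a,b,c,M$ are nonzero rational functions. Put $a'=D_1a$, $b'=D_2b$, $c'=D_3c$, and similarly for second derivatives. Expanding
$$
a\,(D_2D_1f-D_1D_2f)+b\,(D_3D_2f-D_2D_3f)+c\,(D_1D_3f-D_3D_1f)=0,
$$
the derivatives of $M$ cancel, and we get
\begin{equation}\label{abc}
ab'+bc'+ca'=0.
\end{equation}
Applying $D_1D_2$, $D_2D_3$, and $D_3D_1$ gives $a'b''=b'c''=c'a''=0$. If $a',b',c'$ were all nonzero, they would all be constant, and applying $D_1$ to \eqref{abc} would give $a'b'=0$, a contradiction. So one of $a,b,c$ is constant, say $a$. Then $aD_2f-c(z)D_3f=0$ is an equation of the type \eqref{sym}.

The four cases cover all possibilities. \hfill$\qed$

\section{Proof of Lemma~\ref{gap}}\label{sec:gap}

Call a vector field {\it separated} if it has the form $\sum s_i(x_i)\partial_i$, with $s_i$ rational and possibly zero. We begin with maps whose fibers are curves.

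\begin{lem}\label{corank}
Let $G$ be a polynomial map of rank $d-1$ on $\R^d$. Then either the kernel of its Jacobian is spanned by a separated field, or $G$ takes $\Omega(n^{d-1/2})$ values on every product of $n$-element sets.
\end{lem}

\begin{proof}
Let $\sum a_i\partial_i$ span the kernel, and let $M$ be the number of values of $G$ on a grid $A_1\times\cdots\times A_d$.

Suppose first that some ratio $a_j/a_i$ of nonzero coefficients depends on a variable other than $x_i,x_j$. After renumbering, Lemma~\ref{leaves} applies. At least $n^d/2$ points of the grid lie in $U$, and they lie on $O(M)$ leaves. Order the grid points on each leaf by $x_1$. Let $\kappa$ be a constant larger than the sizes of all the sets $E(v)$. We may assume that $M$ is less than a small constant times $n^d$. Then $\Omega(n^d)$ grid points $\bx$ have at least $\kappa$ successors on their leaf. For each of them choose, among the next $\kappa$ points, a point $\bx'$ with $\pi(\bx')\notin E(\hat\bx)$.

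Let $\delta(\bx)\ge1$ be the difference between the positions of $x_1$ and $x_1'$ in $A_1$, plus the difference between the positions of $x_2$ and $x_2'$ in $A_2$, both in absolute value. By monotonicity, the sum of $\delta(\bx)$ along a leaf is at most $2\kappa n$. Hence $\Omega(n^d)$ of our points satisfy $\delta(\bx)\le\Delta$, for some $\Delta=O(M/n^{d-1})$. For these points, the pair $(\hat\bx,\pi(\bx'))$ takes $O(n^{d-1}\Delta^2)$ values. By Lemma~\ref{leaves}(2), each value comes from $O(1)$ points $\bx$. So $\Delta=\Omega(n^{1/2})$, and $M=\Omega(n^{d-1/2})$.

We may now assume that each ratio $a_j/a_i$ of nonzero coefficients depends only on $x_i$ and $x_j$. If at least three coefficients are nonzero, then Lemma~\ref{ratios} gives a separated field. The case of one nonzero coefficient is trivial. It remains to treat a kernel spanned by $a_1\partial_1+a_2\partial_2$, where $a_2/a_1\in\R(x_1,x_2)$ is not a product of univariate functions.

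Some component $g$ of $G$ has $\partial_1g\ne0$, and then $\partial_1g/\partial_2g=-a_2/a_1$. Let $U$ be the complement of a hypersurface of constant degree such that, on $U$, the map $G$ has rank $d-1$ and $\partial_1g\,\partial_2g\ne0$. For $\Omega(n^{d-2})$ points $\bu\in A_3\times\cdots\times A_d$, the plane $\R^2\times\{\bu\}$ meets $U$. For such a point, $g(\cdot,\cdot,\bu)$ is not of a form \eqref{oneform}, because the ratio of its derivatives is not a product of univariate functions. By Theorem~\ref{soz}, it takes $\Omega(n^{3/2})$ values on $A_1\times A_2$. This remains true after deleting the $O(n)$ points outside $U$. Each fiber of $G$ in $U$ has $O(1)$ connected components, and $\bu$ is constant on each of them. Therefore $M=\Omega(n^{d-2}\cdot n^{3/2})$.
\end{proof}

We now prove Lemma~\ref{gap}. The case $m=d$ is trivial, so let $m<d$. Let $G$ be a map of rank $d-1$ obtained by appending $d-m-1$ coordinate functions to $F$. On any grid, $G$ takes at most $n^{d-m-1}$ times as many values as $F$. If the second alternative of Lemma~\ref{corank} holds for some such $G$, then $F$ takes $\Omega(n^{m+1/2})$ values. So assume that, for every such $G$, the kernel is spanned by a separated field.

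Split $\{1,\ldots,d\}=I\cup J$, where $|I|=m$ and the columns $\partial_iF$, $i\in I$, are independent over $\R(x_1,\ldots,x_d)$. For $j\in J$, append to $F$ the coordinates indexed by $J\setminus\{j\}$. We obtain a field
$$
X_j=r_j(x_j)\partial_j+\sum_{i\in I}s_{ij}(x_i)\partial_i,\qquad r_j\ne0,\qquad X_jF=0.
$$
Suppose that $s_{ij}$ and $s_{ik}$ are both nonzero, with $j\ne k$. The field $X_j/s_{ij}-X_k/s_{ik}$ spans the kernel for the map obtained by appending $x_i$ and the coordinates indexed by $J\setminus\{j,k\}$. So it is proportional to a separated field. The ratio of its $j$th and $k$th coefficients is $-r_js_{ik}/(r_ks_{ij})$, and this must be independent of $x_i$. Hence $s_{ik}/s_{ij}$ is constant.

Thus for each $i\in I$ there is a nonzero $r_i(x_i)$ of which all the $s_{ij}$ are constant multiples. The equations $X_jF=0$ now express each $r_j\partial_jF$, $j\in J$, as a real linear combination of the $r_i\partial_iF$, $i\in I$. This is $(D_m)$. \hfill$\qed$

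\section{Proof of Lemma~\ref{3tod}}\label{sec:3tod}

If all variables have rank one, then Lemma~\ref{ratios} shows that $f$ satisfies $(D_1)$. So let $x=x_1$ have rank two. For $j\ge2$ let $D_j=r_j\partial_j$ be as in the hypothesis, and let $V$ be the two-dimensional real space spanned by the nonzero functions $D_jf$. We use the variables themselves as indices when convenient. Since $x$ has rank two,
\begin{equation}\label{basis}
\text{every basis of $V$ is linearly independent over $\R(x_2,\ldots,x_d)$.}
\end{equation}
Let $W$ be the set of variables $w\neq x$ such that the $D_jf$ with $x_j\ne w$ still span $V$. As $d-1\ge3$, there is a linear relation among the $D_jf$, and so $|W|\ge2$.

We first show that either (b) holds, or there are variables $y,z$ such that $D_yf,D_zf$ is a basis of $V$ and
\begin{equation}\label{global}
\xi(x)f_x+\eta(y)D_yf+\zeta(z)D_zf=0
\end{equation}
identically on $\R^d$, with $\xi,\eta,\zeta$ rational and not all zero.

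If some $w\in W$ has rank two, choose $y,z\ne w$ that give a basis of $V$. The hypothesis for $w$ then gives \eqref{global}.

Otherwise all variables in $W$ have rank one. For $w\in W$, the space $V$ is spanned by functions $D_jf$ with $x_j\neq w$. Hence $v/f_x$ is independent of $w$, for all $v\in V$ and $w\in W$. For distinct $w,w'\in W$, put $a=D_wf/f_x$ and $b=D_{w'}f/f_x$. The fields $D_w-a\partial_x$ and $D_{w'}-b\partial_x$ annihilate $f$, and so does their commutator $(ab_x-ba_x)\partial_x$. Thus $a/b$ is independent of $x$. By \eqref{basis}, $D_wf$ and $D_{w'}f$ are proportional.

So the $D_wf$, $w\in W$, span a line in $V$. Every variable whose vector lies on this line is in $W$. If two vectors lay off the line, their variables would be in $W$ as well. Hence there is exactly one variable $z$ outside $W\cup\{x\}$. Fix $y\in W$. The ratios $D_yf/f_x$ and $D_zf/f_x$ depend only on $x$ and $z$. Substitute any values for the $d-3$ variables in $W\setminus\{y\}$ for which $f_xf_yf_z$ does not become the zero polynomial. This does not change the two ratios. So if one of the resulting trivariate polynomials satisfies \eqref{sym}, then \eqref{global} holds. If none of them does, then (b) holds.

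It remains to deduce $(D_2)$ from \eqref{global}. By \eqref{basis}, $\xi\ne0$. For each variable $x_j$ other than $x,y,z$, write $D_jf=a_jD_yf+b_jD_zf$, with $a_j,b_j\in\R$. The fields $\xi\partial_x+\eta D_y+\zeta D_z$ and $D_j-a_jD_y-b_jD_z$ annihilate $f$. Taking their commutator gives
$$
a_j(D_y\eta)D_yf+b_j(D_z\zeta)D_zf=0.
$$
By \eqref{basis}, $a_jD_y\eta=b_jD_z\zeta=0$. So either $\eta$ is constant, or all the $a_j$ vanish. In the latter case, if $\eta$ is not constant, we replace $D_y$ by $\eta D_y$. This replaces $\eta$ by $1$ and does not affect the expressions for the $D_jf$. We do the same for $\zeta$. Now $\xi f_x$ and all the $D_jf$ lie in the real span of $D_yf$ and $D_zf$, which is $(D_2)$. \hfill$\qed$

\section{Proof of Lemma~\ref{forms}}\label{sec:forms}

Let $D_i=r_i\partial_i$ be given by $(D_m)$. The space
$$
\Lambda=\Big\{c\in\R^d\ \Big|\ \sum c_iD_iF=0\Big\}
$$
has dimension at least $d-m$. Let $E_i\subset\R[x_i]$ be the span of the polynomials obtained from the components of $F$ by fixing all variables other than $x_i$. Equivalently, $E_i$ is spanned by the coefficients of the monomials in those other variables. It is finite-dimensional and contains a non-constant polynomial. Each component of $F$ lies in $E_1\otimes\cdots\otimes E_d$.

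\begin{clm}
After changing some of the $D_i$ without decreasing $\Lambda$, there are non-constant real polynomials $p_i$ such that $E_i\subset\R[p_i]$, and either $D_ip_i=1$ or $D_ip_i=\theta_ip_i$ with $\theta_i\in\R\setminus\{0\}$.
\end{clm}

\begin{proof}
If $c_i=0$ for all $c\in\Lambda$, replace $D_i$ by $\partial_i$ and take $p_i=x_i$. Otherwise $D_iF$ is a real combination of the $D_jF$, $j\neq i$. Fixing generic values of the other variables shows that $D_iE_i\subset E_i$. We drop the index $i$.

Suppose that $D$ is nilpotent on $E$. Since $D$ annihilates only constants, there is $p\in E$ with $Dp=1$. By induction on $N$, every rational function annihilated by $D^N$ is a polynomial in $p$. So $E\subset\R[p]$.

Otherwise $Dv=\theta v$ for some nonzero $v\in E\otimes\C$ and $\theta\ne0$. That is,
\begin{equation}\label{logder}
v'/v=\theta/r.
\end{equation}
So $1/r$ has a pole with nonzero residue, and no rational function $q$ satisfies $Dq=1$. This excludes non-trivial Jordan blocks for all eigenvalues, because $Du=\theta u+v$ and $Dv=\theta v$ would give $D(u/v)=1$. Comparing leading terms at infinity in \eqref{logder} shows that all eigenvalues are real. So $E$ is spanned by real eigenvectors. By \eqref{logder}, all non-constant eigenvectors have the same roots, with proportional multiplicities. Let $p$ be the monic polynomial with these roots whose multiplicities are in the same proportion and have greatest common divisor $1$. Then $p$ is real, $Dp/p$ is a nonzero real constant, and every eigenvector is a constant multiple of a power of $p$.
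\end{proof}

By the claim, $F=H(p_1(x_1),\ldots,p_d(x_d))$ for a real polynomial map $H(t_1,\ldots,t_d)$. Let $S$ be the set of indices with $D_ip_i=1$. For each $c\in\Lambda$, the map $H$ is annihilated by
$$
\sum_{i\in S}c_i\frac{\partial}{\partial t_i}+\sum_{i\notin S}c_i\theta_it_i\frac{\partial}{\partial t_i}.
$$
On polynomials of bounded degree, the first sum is nilpotent, the second is diagonalizable, and they commute. Hence each sum separately annihilates $H$.

Let $\Lambda_+$ and $\Lambda_\times$ be the projections of $\Lambda$ to the coordinates inside and outside $S$. The first sums show that $H$ depends on $(t_i)_{i\in S}$ only through $|S|-\dim\Lambda_+$ real linear forms. The second sums show that the exponent vectors of $(t_i)_{i\notin S}$ occurring in $H$ lie in a lattice of rank at most $d-|S|-\dim\Lambda_\times$. So $H$ is a rational function of these linear forms and of the Laurent monomials given by a basis of the lattice. Their total number is at most
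$$
d-\dim\Lambda_+-\dim\Lambda_\times\le d-\dim\Lambda\le m.
$$
Thus $F$ is $m$-special. \hfill$\qed$

\appendix

\section{Facts about grids, fibers, and rational functions}

We use the following standard properties of semialgebraic sets; see \cite{BCR}. A semialgebraic set of constant complexity has $O(1)$ connected components. In particular, it has $O(1)$ points if it is finite (uniform finiteness). Projections and Zariski closures have constant complexity. By Hardt's triviality theorem, so does the relation of lying in the same connected component of a fiber of a semialgebraic map of constant complexity.

\begin{lem}[Schwartz-Zippel]\label{schwartz}
A nonzero polynomial of degree $D$ in $d$ variables has at most $Dn^{d-1}$ zeros on a product of $d$ sets of size $n$.
\end{lem}

\begin{lem}\label{fibers}
Let $\Phi$ be a real rational map of constant degree and rank $m$ on $\R^d$. Let $Q$ be a nonzero polynomial of constant degree such that $\Phi$ is defined and has rank $m$ at every point of $U=\{Q\ne0\}$. Then each nonempty fiber of $\Phi$ in $U$ is an analytic manifold of dimension $d-m$ with $O(1)$ connected components. In particular, if $m=d$, then $\Phi$ is $O(1)$-to-one on $U$.
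\end{lem}

This follows from the constant rank theorem and the bound on components. A suitable $Q$ is the product of the denominators of $\Phi$ and the numerator of a nonzero $m\times m$ minor of its Jacobian.

\begin{lem}\label{ratios}
Let $k\ge3$, and let $a_1,\ldots,a_k$ be nonzero real rational functions such that each ratio $a_i/a_j$ depends only on $x_i$ and $x_j$. Then there are univariate rational functions $s_i$ with $a_i/a_j=s_i(x_i)/s_j(x_j)$ for all $i,j$.
\end{lem}

\begin{proof}
Choose a point $c$ at which all the $a_i$ are defined and nonzero. After multiplying them by constants, we may assume that $a_i(c)=1$. Put $h_{ij}=a_i/a_j$, so that $h_{ij}h_{jl}=h_{il}$ for distinct $i,j,l$. Substituting $x_j=c_j$ and $x_l=c_l$ shows that $s_i(x_i)=h_{ij}(x_i,c_j)$ does not depend on the choice of $j\neq i$. Substituting only $x_l=c_l$ gives $h_{ij}=s_i/s_j$.
\end{proof}

\end{document}
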